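# Hartree–Fock–Bogoliubov stars: existence up to the critical coupling, and when pairing occurs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenzmann and Lewin proved that the gravitational Hartree–Fock–Bogoliubov (HFB) energy has minimizers below the Chandrasekhar mass when the coupling satisfies $\kappa<4/\pi$. We extend this to the optimal range, endpoint included: $\kappa\le4/\pi$ for $q\ge2$ spin states, and $\kappa\le\pi$ for $q=1$. At the endpoint the limiting mass is still positive, and for spin $1/2$ every minimizer has infinite kinetic energy. We also address their question on Cooper pairing. For spin $1/2$ and strong coupling, pairing occurs at every mass. For closed shells with many spin states it occurs at no coupling.

## 1. Introduction and results

Let $p=-i\nabla$, $K_m=\sqrt{p^2+m^2}$ and $A=K_1$. A *state* is a pair $\omega=(\gamma,\alpha)$ of operators on $L^2(\mathbb R^3;\mathbb C^q)$, with $\gamma$ trace class and $\alpha=-\alpha^T$ Hilbert–Schmidt, such that
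$$0\le\Gamma:=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix}\le1. \tag{1}$$
Its mass is $N(\omega)=\operatorname{Tr}\gamma$ and its density is $\rho_\gamma$. Put
$$D(f,g)=\iint\frac{f(x)g(y)}{|x-y|},\qquad D(f)=D(f,f),\qquad X(b)=\iint\frac{|b(x,y)|^2}{|x-y|},$$
and $U(\gamma)=\frac12(D(\rho_\gamma)-X(\gamma))$. Let $\mathcal K$ be the set of states with $\operatorname{Tr}A\gamma<\infty$. The HFB energy is
$$\mathcal E_m(\omega)=\operatorname{Tr}(K_m-m)\gamma-\kappa U(\gamma)-\frac\kappa2X(\alpha).$$
For $m>0$ define
$$I(\lambda)=\inf\{\mathcal E_m(\omega):\omega\in\mathcal K,\ N(\omega)=\lambda\},\qquad \lambda_c(\kappa)=\sup\{\lambda\ge0:I(\lambda)>-\infty\}.$$

### Known results

For $\kappa<4/\pi$ and $0<\lambda<\lambda_c$, Lenzmann and Lewin [LL, Theorem 1] proved existence of minimizers, compactness of minimizing sequences and strict binding. Chen, Guo, Nam and Ou Yang proved nonexistence at $\lambda=\lambda_c$ [CGNO1] and treated weakly screened Yukawa forces [CGNO2]. The HFB theorems of all three papers assume $\kappa<4/\pi$. All three also state that $\lambda_c=0$ for $\kappa>4/\pi$. We show that this is true for $q\ge2$ but false for $q=1$.

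Whether minimizers have $\alpha\ne0$, at least when $\kappa$ is not too small, is posed as an open question in [LL]. For $q=2$ and $\lambda\notin2\mathbb N$, pairing follows from a theorem of Bach, Fröhlich and Jonsson [BFJ]; see [LP, Remark 2.1]. In numerical computations for the nonrelativistic spin-$1/2$ model, Lewin and Paul [LP] always found pairing.

### The energy space

Set
$$\kappa_1=\pi,\qquad \kappa_q=4/\pi\quad(q\ge2).$$
We write $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|$ for the trace, Hilbert–Schmidt and operator norms. On antisymmetric kernels in $H^{1/2}(\mathbb R^6)$ let
$$Q_m(\alpha)=\|K_m^{1/2}\alpha\|_2^2-\frac\kappa2X(\alpha).$$
For $\kappa\le\kappa_q$ this form is nonnegative (Section 2). It comes from a symmetric operator on $H^1$, so it is closable. Let $\mathcal Q$ be the domain of its closure, with norm $\|\alpha\|_{\mathcal Q}^2=Q_0(\alpha)+\|\alpha\|_2^2$.

With $\sigma=\gamma-\alpha\alpha^*$, the energy reads
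$$\mathcal E_m=\mathcal G_m-mN-\kappa U(\gamma),\qquad \mathcal G_m(\omega):=\operatorname{Tr}K_m\sigma+Q_m(\alpha).$$
This formula extends $\mathcal E_m$ to the set $\overline{\mathcal K}$ of states with $\operatorname{Tr}A\sigma<\infty$ and $\alpha\in\mathcal Q$. We give $\overline{\mathcal K}$ the metric
$$d(\omega,\omega')=\|A^{1/2}(\sigma-\sigma')A^{1/2}\|_1+\|\alpha-\alpha'\|_{\mathcal Q}.$$
**For $\kappa<\kappa_q$ we have $\mathcal Q=H^{1/2}$, so $\overline{\mathcal K}=\mathcal K$ with the topology of [LL].** Only at the endpoint is the space larger. "Minimizer" will mean minimizer in $\overline{\mathcal K}$.

### New results

**Theorem 1.** Let $q\ge1$ and $m>0$.

(a) If $\kappa>\kappa_q$, then $I(\lambda)=-\infty$ for all $\lambda>0$. If $0<\kappa\le\kappa_q$, then $0<\lambda_c<\infty$, and the infimum of $\mathcal E_m$ over $\overline{\mathcal K}$ at mass $\lambda$ equals $I(\lambda)$.

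(b) Let $0<\kappa\le\kappa_q$ and $0<\lambda<\lambda_c$. Up to translations and a subsequence, every minimizing sequence converges in $d$ to a minimizer. Moreover
$$I(\lambda)<I(\lambda')+I(\lambda-\lambda')\qquad(0<\lambda'<\lambda).$$

(c) Let $0<\kappa\le\kappa_q$. Then $I(\lambda_c)=-m\lambda_c$, and this infimum is not attained. The massless energy $\mathcal E_0$ does have a minimizer of mass $\lambda_c$.

(d) If $q=2$ and $\kappa=4/\pi$, every minimizer in (b) has $\operatorname{Tr}|p|\gamma=\infty$.

For $\kappa<4/\pi$, parts (a)–(c) are the results of [LL, CGNO1]. The new cases are $\kappa=4/\pi$ for every $q$, and the whole interval $4/\pi\le\kappa\le\pi$ for $q=1$. In particular, $\lambda_c$ jumps from a positive value to zero at $\kappa_q$. Part (d) shows that passing to $\overline{\mathcal K}$ is necessary.

**Theorem 2.** The minimizers in Theorem 1(b) have the following properties.

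(a) If $q\ge2$ and $\alpha=0$, then $\gamma=P\otimes1_{\mathbb C^q}$ for a projection $P$. Hence $\alpha\neq0$ whenever $\lambda\notin q\mathbb N$.

(b) Let $q=2$. Then $\alpha\ne0$ whenever $\lambda<4$. If $1.11\le\kappa\le4/\pi$, then $\alpha\neq0$ for every $0<\lambda<\lambda_c$.

(c) For each $k\in\mathbb N$ there is $q_0(k)$ with the following property. If $q\ge q_0(k)$, then for all $m>0$ and all $\kappa$ with $kq<\lambda_c(\kappa)$, every minimizer of mass $kq$ has $\alpha=0$.

Thus for bounded $\lambda/q$ and large $q$, pairing occurs **if and only if** $\lambda\notin q\mathbb N$. In particular it can fail at every coupling up to collapse. We do not decide pairing for $q=2$ and even $\lambda\ge4$.

### Method

Three steps of [LL] fail at the endpoint:

- The energy no longer controls the kinetic energy.
- Coercivity can no longer be obtained by increasing $\kappa$.
- The usual localization $(\chi\gamma\chi,\chi\alpha\chi)$ has an unbounded energy cost.

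Our main tool, Lemma 7, cuts any state at a suitable radius $R$ at a cost $o(1/R)$. This is less than the Newtonian attraction at distance $R$, so binding follows without Euler–Lagrange equations or decay estimates.

The overall scheme is concentration-compactness [Lio], with binding by Newtonian attraction as in [LL]. Averaging over the position of a cut is in the spirit of [FKN]. Deducing Theorem 1(c) from a massless minimizer follows [CGNO1], and spin averaging follows [BFJ].

## 2. Preliminaries

By scaling, we take $m\in\{0,1\}$ except in Section 6, and $I$ refers to $m=1$.

### Operations on states

Write $B[f]=\langle f,Bf\rangle$. Since $1-\Gamma$ is unitarily equivalent to $\bar\Gamma$, condition (1) is equivalent to $\Gamma\ge0$. Evaluating $\Gamma$ on $(f,h-\alpha^*f)$, this becomes
$$\bar\gamma[h-\alpha^*f]\le\sigma[f]+\|h\|^2\qquad\text{for all }f,h. \tag{2}$$
Also, $\Gamma^2\le\Gamma$ gives $\alpha\alpha^*\le\gamma-\gamma^2$. Hence $\sigma\ge0$ and $\|\alpha\|\le1/2$.

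By the Cauchy–Schwarz inequality and positivity of the Coulomb kernel, the bilinear form associated with $U$ satisfies
$$0\le U(\gamma,\gamma')\le\tfrac12D(\rho_\gamma,\rho_{\gamma'})\qquad(\gamma,\gamma'\ge0). \tag{3}$$

We say that $\omega$ is supported in $\Omega$ if $\rho_\gamma$ vanishes outside $\Omega$. Translations, rotations and dilations preserve $\mathcal K$. Stretching lengths by $L$ divides $\mathcal G_0$ and $\mathcal E_0$ by $L$. We use four more constructions.

* **Dilution.** For $0\le t\le1$, the pair $(t\gamma,\sqrt t\alpha)$ is a state by (2). Its energy is $t\mathcal E_m(\omega)+t(1-t)\kappa U(\gamma)$.
* **Truncation.** For a function $0\le\chi\le1$, the pair $(\chi\gamma\chi,\chi\alpha\chi)$ is a state.
* **Sums.** If $\omega,\omega'\in\mathcal K$ are supported in disjoint sets, then $\omega+\omega'\in\mathcal K$. Its energy is $\mathcal E_m(\omega)+\mathcal E_m(\omega')-\kappa D(\rho_\gamma,\rho_{\gamma'})$.
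* **Pair states.** If $\|\alpha\|\le1/2$, then $\Pi(\alpha)=(\alpha\alpha^*+4(\alpha\alpha^*)^2,\alpha)$ is a state. Indeed $\bar\gamma\le2\alpha^*\alpha\le1/2$, so the left side of (2) is at most $\|h\|^2+4\|\alpha\alpha^*f\|^2$.

Truncation at a large radius changes the energy of a state in $\mathcal K$ arbitrarily little. Any missing mass can be added at arbitrarily small cost, as a distant, spread-out state with $\alpha=0$. So compactly supported states suffice in the definition of $I$. It follows that $I$ is nonpositive, subadditive and nonincreasing.

Since $\mathcal E_0-N\le\mathcal E_1\le\mathcal E_0$, dilation shows that $I(\lambda)>-\infty$ exactly when $\mathcal E_0\ge0$ on all states in $\mathcal K$ of mass $\lambda$. By dilution, this holds exactly when $\lambda\le\lambda_c$.

### The localization formula

One has
$$(K_m-m)[u]=\iint j_m(x-y)|u(x)-u(y)|^2,$$
where $0\le j_1\le j_0=(2\pi^2|x|^4)^{-1}$ and $j_1$ decays exponentially [LiLo, Theorem 7.12]. For real Lipschitz functions with $\sum\chi_i^2=1$, expanding the square gives the formula of [LY]:
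$$\sum_iK_m[\chi_iu]-K_m[u]=\iint j_m(x-y)\sum_i(\chi_i(x)-\chi_i(y))^2\operatorname{Re}\,\overline{u(x)}u(y). \tag{4}$$

### Hardy bounds

The sharp constants in the Hardy–Kato inequality $|p|\ge h_n/|x|$ on $\mathbb R^n$ are $h_3=2/\pi$ and $h_5=\pi/2$. They are sharp on radial functions [H]. Frank [F, (1.8)], extending [SSS], proved that for $0<\theta<1$ there is $c\in(0,1]$ with
$$|p|-h_n|x|^{-1}\ge c\,s^{1-\theta}|p|^\theta-s\qquad\text{for all }s>0. \tag{5}$$

In angular momentum $\ell$ and dimension $n$, the Fourier transform is a Hankel transform of order $\ell+n/2-1$. Thus the pair $(|p|,|x|)$ in the sector $\ell\ge1$ of $\mathbb R^3$ is unitarily equivalent to the same pair in the sector $\ell-1$ of $\mathbb R^5$. Consequently, on *odd* functions on $\mathbb R^3$, (5) holds with the constant $\pi/2$, and this constant is sharp.

If $\kappa>\kappa_q$, sharpness gives an antisymmetric $\phi\in H^{1/2}$ with $Q_0(\phi)<0$. Take $f(x-y)\psi(x+y)$ with $\psi$ spread out, where $f$ is odd if $q=1$, and radial times an antisymmetric spin matrix if $q\ge2$. For small $\varepsilon$,
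$$\mathcal E_0(\Pi(\sqrt\varepsilon\phi))\le\varepsilon Q_0(\phi)+O(\varepsilon^2)<0.$$
This proves the first statement of Theorem 1(a). **From now on $0<\kappa\le\kappa_q$.**

A *pre-state* is a pair $(\sigma+\alpha\alpha^*,\alpha)$ with $\sigma\ge0$, $\operatorname{Tr}A\sigma<\infty$ and $\alpha\in\mathcal Q$. It need not satisfy (1). Its size is $|\omega|=N(\omega)+\mathcal G_0(\omega)$.

**Lemma 3.** We have $Q_0\geq0$. For $0<\theta<1$, every pre-state satisfies
$$\operatorname{Tr}|p|^\theta\gamma\le C_\theta N^{1-\theta}\mathcal G_0^\theta,\qquad D(\rho_\gamma)\le CN\mathcal G_0,\qquad \|\rho_\gamma\|_{L^{4/3}}\le C|\omega|, \tag{6}$$
$$\|A^{1/4}\alpha\|_2+\|A^{1/2}\alpha A^{-1/4}\|_2\le C\|\alpha\|_{\mathcal Q}. \tag{7}$$

*Proof.* By density we may take $\alpha\in H^{1/2}$. Put $r=x-y$, $\xi=(p_1-p_2)/2$, $P=p_1+p_2$, and
$$w=\tfrac12(|p_1|+|p_2|)\ge\max(|\xi|,|P|/2).$$
At fixed $P$, the form $Q_0$ is that of $w-\kappa/(2|r|)$. It acts on odd functions of $r$ if $q=1$. By (5) and the inequality $z+s\ge s^{1-\theta}z^\theta$ for $z\ge0$,
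$$w-\frac{\kappa}{2|r|}\ge(w-|\xi|)+cs^{1-\theta}|\xi|^\theta-s\ge cs^{1-\theta}w^\theta-2s. \tag{8}$$
Letting $s\to0$ gives $Q_0\geq0$. Adding the contribution of $\sigma$ gives $c's^{1-\theta}\operatorname{Tr}|p|^\theta\gamma\le\mathcal G_0+2sN$. Optimizing in $s$ proves the first bound in (6).

Sobolev's inequality gives $\|\rho_\gamma\|_{L^{3/(3-\theta)}}\le C\operatorname{Tr}|p|^\theta\gamma$. Taking $\theta=1/2$ and $\theta=3/4$, and using $D(\rho)\le C\|\rho\|_{L^{6/5}}^2$, proves the rest of (6). The case $\theta=1/2$, $\sigma=0$ also bounds the first term of (7).

Finally, take $s=\varepsilon|P|$ in (8), with $\varepsilon$ small. This gives $Q_0\ge c|P|$. With $\langle z\rangle=\sqrt{1+z^2}$, the second term of (7) is then bounded using $\langle p_1\rangle\langle p_2\rangle^{-1/2}\le\langle p_2\rangle^{1/2}+|P|$. ∎

By (7), every operator $B\ge0$ satisfies
$$\operatorname{Tr}A^{1/2}\alpha\bar B\alpha^*\le C\|\alpha\|_{\mathcal Q}^2\operatorname{Tr}B,\qquad \operatorname{Tr}A\,\alpha\bar B\alpha^*\le C\|\alpha\|_{\mathcal Q}^2\operatorname{Tr}A^{1/2}B. \tag{9}$$
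By (3) and Sobolev's inequality, $U$ is a bounded quadratic form in the norm $\|A^{1/4}\gamma A^{1/4}\|_1$. Hence $\mathcal E_m$ is $d$-Lipschitz on pre-states of bounded size.

By (6), $\mathcal E_0\ge(1-CN)\mathcal G_0$, so $\lambda_c>0$. A projection onto $n$ disjoint bumps in the unit cube can have kinetic energy $O(n^{4/3})$, while $U\ge cn(n-1)$. So $\lambda_c<\infty$.

**Lemma 4.** (i) If $\rho\geq0$, $\|\rho\|_{L^1}+\|\rho\|_{L^{4/3}}\le M$ and $D(\rho)\ge1/M$, then some unit ball carries mass at least $\mu(M)>0$.

(ii) Let $\omega_n\in\mathcal K$ have bounded size and tight densities. Then a subsequence converges in $\mathfrak S_1\times\mathfrak S_2$ to some $\omega\in\overline{\mathcal K}$, with $U(\gamma_n)\to U(\gamma)$. Both terms of $\mathcal G_m$ are lower semicontinuous along it.

*Proof.* By Young's inequality, the region $|x-y|<\varepsilon$ contributes at most $C\sqrt\varepsilon\|\rho\|_{L^{4/3}}^2$ to $D(\rho)$. The region $|x-y|>1/\varepsilon$ contributes at most $\varepsilon M^2$. The rest is at most $C_\varepsilon M\sup_z\int_{B_1(z)}\rho$. This proves (i).

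In (ii), $\gamma_n$ is tight in position and, by (6), in momentum. It is therefore precompact in $\mathfrak S_1$. Since $\alpha_n\alpha_n^*\le\gamma_n$ and $\alpha_n^*\alpha_n\le\bar\gamma_n$, the sequence $\alpha_n$ is precompact in $\mathfrak S_2$. The part of $U$ with $|x-y|\ge\varepsilon$ is continuous on $\mathfrak S_1$, and the remainder is $O(\sqrt\varepsilon)$. Semicontinuity follows from Fatou's lemma and the closedness of $Q_m$. ∎

## 3. Repairing the constraint

**Lemma 5.** Let $\omega$ be a pre-state with $|\omega|\le M$ and $\|\alpha\|\le2/3$. Let $\varepsilon\leq1$, and let $\delta_0\ge0$ be an operator with $\operatorname{Tr}A\delta_0\le\varepsilon$. Suppose that
$$\bar\gamma[h-\alpha^*f]\le(1+\varepsilon)(\sigma[f]+\|h\|^2)+\delta_0[f]\qquad\text{for all }f,h.$$
Then there is a state $\omega'\in\overline{\mathcal K}$ with $d(\omega,\omega')\le C_M\varepsilon$ and with $\alpha'$ a multiple of $\alpha$. If $\omega$ and $\delta_0$ are supported in $\Omega$, so is $\omega'$.

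*Proof.* The map $\Phi(B)=2\alpha\bar B\alpha^*$ preserves positivity and multiplies traces by at most $8/9$. Hence $\delta=\sum_{n\ge0}\Phi^n(\delta_0)$ satisfies $\operatorname{Tr}\delta\le9\varepsilon$ and $\delta=\delta_0+\Phi(\delta)$. Applying the two bounds in (9) in turn gives $\operatorname{Tr}A\delta\le C_M\varepsilon$.

Since $\bar\delta[h-\alpha^*f]\le18\varepsilon\|h\|^2+\Phi(\delta)[f]$, we obtain
$$(\bar\gamma+\bar\delta)[h-\alpha^*f]\le(1+19\varepsilon)\big((\sigma+\delta)[f]+\|h\|^2\big).$$
Put $t=(1+19\varepsilon)^{-1}$ and replace $f$ by $\sqrt tf$. The result is (2) for $\omega'=(t(\gamma+\delta),\sqrt t\alpha)$. ∎

**Corollary 6.** $\mathcal K$ is dense in $\overline{\mathcal K}$.

*Proof.* Let $\omega\in\overline{\mathcal K}$ and let $\varepsilon$ be small. Choose $\alpha'=\alpha+b\in H^{1/2}$ with $\|b\|_{\mathcal Q}\le\varepsilon$, and put $\gamma'=\sigma+\alpha'\alpha'^*$. Then $\gamma'\le\gamma+B$, where $B=\varepsilon\gamma+2\varepsilon^{-1}bb^*$ satisfies $\operatorname{Tr}A^{1/2}B\le C\varepsilon$. By (2) and Cauchy–Schwarz,
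$$\bar\gamma'[h-\alpha'^*f]\le(1+C\varepsilon)(\sigma[f]+\|h\|^2)+\big(2\varepsilon^{-1}b\bar\gamma b^*+2\alpha'\bar B\alpha'^*\big)[f].$$
By (9), the last operator has trace $O(\varepsilon)$ against $A$. Lemma 5 now gives a state in $\mathcal K$ within distance $O(\varepsilon)$ of $\omega$. ∎

After a slight dilution, the approximating states have mass at most $N(\omega)$. Since $I$ is nonincreasing, $\mathcal E_1(\omega)\ge I(N(\omega))$ on $\overline{\mathcal K}$. This completes the proof of Theorem 1(a). In the same way, $\mathcal E_0\ge0$ on $\overline{\mathcal K}$ for masses at most $\lambda_c$.

## 4. The cutting lemma

**Lemma 7.** Let $m\in\{0,1\}$, $M,\varepsilon>0$ and $R_0\ge2$. There is $R_1$ with the following property. For every $\omega\in\mathcal K$ with $|\omega|\le M$, there are $R\in[R_0,R_1]$ and $\omega_1,\omega_2\in\mathcal K$, supported in $B_R$ and $B_R^c$ respectively, such that
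$$\mathcal E_m(\omega_1)+\mathcal E_m(\omega_2)\le\mathcal E_m(\omega)+\frac\varepsilon R,$$
and whose densities satisfy
$$\|\rho_1-1_{B_R}\rho\|_{L^1}+\|\rho_2-1_{B_R^c}\rho\|_{L^1}\le\frac\varepsilon R.$$
Any two such states $\omega$ can be cut with the same $R$.

*Proof.* For $R\ge2$, let $\eta(x)=\cos\frac\pi2(|x|-R)$ where $\big||x|-R\big|\le1$, and $\eta=0$ elsewhere. Put
$$\chi_0=\eta,\qquad\chi_1=1_{B_R}\sqrt{1-\eta^2},\qquad\chi_2=1_{B_R^c}\sqrt{1-\eta^2}.$$
These functions are Lipschitz uniformly in $R$. For $j=1,2$ and $j'=3-j$, define pre-states $\tilde\omega_j$ by
$$\gamma_j=\chi_j(\gamma-\alpha\eta^2\alpha^*)\chi_j,\qquad\alpha_j=\chi_j\alpha\chi_j,$$
so that
$$\sigma_j=\chi_j\sigma\chi_j+\chi_j\alpha\chi_{j'}^2\alpha^*\chi_j.$$
The subtracted term removes the particles whose partners lie in the transition layer. Their kinetic energy is what makes plain truncation fail at the endpoint.

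**Step 1: the energy.** Let
$$\Theta(x,y)=\big(1-(1-\eta(x)^2)(1-\eta(y)^2)\big)^{1/2}.$$
The squares of $\Theta$ and of the four products $\chi_i(x)\chi_j(y)$, $i,j\in\{1,2\}$, sum to one. Moreover $\Theta$ is the Euclidean norm of the five products involving $\chi_0$. So at fixed $y$, the squared differences of these five functions between $x$ and $x'$ sum to at most $\sum_{i=0}^2(\chi_i(x)-\chi_i(x'))^2$.

Apply (4) with this partition to $\alpha(\cdot,y)$, and with $(\chi_0,\chi_1,\chi_2)$ to $\sigma$. By Cauchy–Schwarz,
$$\mathcal G_m(\tilde\omega_1)+\mathcal G_m(\tilde\omega_2)+Q_m(\Theta\alpha)\le\mathcal G_m(\omega)+e_1(R)+\kappa X(\chi_1\alpha\chi_2), \tag{10}$$
where $\Theta\alpha$ is the pointwise product of kernels and
$$e_1(R)=\iint j_0(x-y)\sum_{i=0}^2(\chi_i(x)-\chi_i(y))^2\sqrt{\rho(x)\rho(y)}.$$
The kernel $\Theta\alpha$ is antisymmetric, so $Q_m(\Theta\alpha)\ge0$.

Let $\rho'$ be the density of $\alpha\eta^2\alpha^*$. Insert the partition into $U(\gamma)$, and then use (3) to pass from $\chi_j\gamma\chi_j$ to $\gamma_j$. This gives
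$$U(\gamma)\le U(\gamma_1)+U(\gamma_2)+D(\chi_1^2\rho,\chi_2^2\rho)+D(\rho,\eta^2\rho+\rho'). \tag{11}$$
The total $L^1$ error in the two densities is at most $\int(\eta^2\rho+\rho')$.

**Step 2: the constraint.** Given $f,h$, put $\tilde f=\chi_jf$ and $\tilde h=\chi_jh+\chi_{j'}^2\alpha^*\tilde f$. Then
$$\chi_j(h-\alpha_j^*f)=(\tilde h-\alpha^*\tilde f)+\eta^2\alpha^*\tilde f,\qquad \sigma[\tilde f]+\|\tilde h\|^2\le\sigma_j[f]+\|h\|^2.$$
Using $\gamma_j\le\chi_j\gamma\chi_j$ and (2), we get for $0<\nu\le1$
$$\bar\gamma_j[h-\alpha_j^*f]\le(1+\nu)(\sigma_j[f]+\|h\|^2)+\delta_j[f],\qquad \delta_j=\frac2\nu\chi_j\alpha\eta^2\bar\gamma\eta^2\alpha^*\chi_j. \tag{12}$$
Multiplication by $\chi_j$ is uniformly bounded on $H^{1/2}$. Hence $\operatorname{Tr}A\delta_j\le C\nu^{-1}u(R)v(R)$, where
$$u(R)=\|A^{1/2}\alpha\eta A^{-1/4}\|_2^2,\qquad v(R)=\operatorname{Tr}A^{1/2}\eta\gamma\eta.$$

**Step 3: averaging over $R$.** Set
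$$e_2(R)=X(\chi_1\alpha\chi_2)+D(\chi_1^2\rho,\chi_2^2\rho)+D(\rho,\eta^2\rho+\rho')+\int(\eta^2\rho+\rho')+u+v.$$
We claim that
$$\int_2^\infty\frac{e_1(R)+e_2(R)}{\log R}\,dR\le C_M. \tag{13}$$

We have
$$\int\chi_1(x)^2\chi_2(y)^2\,dR\le|x-y|,\qquad\int\eta^2\,dR\le2,\qquad\int\rho'\,dR\le2\rho.$$
With (6), these bound the integrals of the first four terms of $e_2$.

Next, $\sup_x\int(\eta^2+|\nabla\eta|^2)\,dR<\infty$. So the map $f\mapsto(\eta f)_R$ and its adjoint $(f_R)\mapsto\int\eta f_R\,dR$ are bounded between $H^s$ and $L^2(dR;H^s)$ for $s=0,1$. Duality and interpolation give
$$\int\|\eta f\|_{H^s}^2\,dR\le C\|f\|_{H^s}^2\qquad(|s|\le1).$$
Taking $s=\pm1/4$ and using Lemma 3,
$$\int(u+v)\,dR\le C\|A^{1/2}\alpha A^{-1/4}\|_2^2+C\operatorname{Tr}A^{1/2}\gamma\le C_M.$$

It remains to treat $e_1$. Let $|x|\le|y|$ and $r=|x-y|$. The sum $\sum_i(\chi_i(x)-\chi_i(y))^2$ is at most $C\min(r^2,1)$, and it vanishes unless $|x|-1\le R\le|y|+1$. The integral of $1/\log R$ over the part of this interval in $[2,\infty)$ is at most $C(1+r)/\log(2+|y|)$; to see this, treat $|x|\ge|y|/2$ and $|x|<|y|/2$ separately. Therefore
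$$\int_2^\infty\frac{e_1(R)}{\log R}\,dR\le C\iint L(x,y)\sqrt{\rho(x)\rho(y)},\qquad L(x,y)=\frac1{r^2(1+r)\log(2+\max(|x|,|y|))}.$$

We apply Schur's test to $L$ with the weight $(1+|x|)^{-1}$.

- On the region $r\le(1+|x|)/2$, the weights at $x$ and $y$ are comparable, and $\int L(x,y)\,dy\le4\pi$.
- On its complement, $r\ge c(1+|x|+|y|)$, and $\int(1+|x|+|y|)^{-3}|y|^{-1}dy=C(1+|x|)^{-1}$.

So $L$ is bounded on $L^2$, and (13) follows.

**Step 4: choice of $R$.** Fix a small $\varepsilon'>0$. Since $\int^\infty dR/(R\log R)=\infty$, we can choose $R_1$ with
$$\varepsilon'\int_{R_0}^{R_1}\frac{dR}{R\log R}>2C_M.$$
By (13), some $R\in[R_0,R_1]$ satisfies $e_1(R)+e_2(R)\le\nu:=\varepsilon'/R$, simultaneously for two given states.

By (10), the pre-states $\tilde\omega_j$ have bounded size. In (12) we have $\operatorname{Tr}A\delta_j\le C\nu$. Lemma 5 turns $\tilde\omega_j$ into states $\omega_j\in\mathcal K$ with the required supports and with $d(\omega_j,\tilde\omega_j)\le C_M'\nu$. Together with (10) and (11), this proves the lemma for $\varepsilon'$ small enough. ∎

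## 5. Proof of Theorem 1(b) and (c)

### Coercivity

**Proposition 8.** For each $\Lambda<\lambda_c$ there is $c>0$ such that $\mathcal E_0\ge c\,\mathcal G_0$ on all states in $\mathcal K$ of mass at most $\Lambda$.

*Proof.* Define
$$Z_*=\inf_{0\neq\omega\in\mathcal K}\frac{\mathcal G_0(\omega)}{\kappa\int\rho_\gamma/|x|}\in[0,\infty).$$
Translating the singularity to $y$ and integrating against $\rho_\gamma(y)$ gives
$$\kappa Z_*D(\rho_\gamma)\le N(\omega)\,\mathcal G_0(\omega). \tag{14}$$

Suppose the proposition fails. After dilation, there are $\omega_n$ of mass at most $\Lambda$ with $\mathcal G_0(\omega_n)=1$ and $\mathcal E_0(\omega_n)\to0$. Then $\kappa U(\gamma_n)\to1$. By Lemma 4(i), after translations, each $\omega_n$ has mass at least $\mu>0$ in $B_1$. Put $Z=\max(\mu/2,3Z_*/2)$, so that $Z>Z_*$.

There is a state $\omega'\in\mathcal K$ with
$$-b:=\mathcal G_0(\omega')-\kappa Z\int\frac{\rho_{\gamma'}}{|x|}<0.$$
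Smooth cutoffs vanishing on shrinking balls converge strongly to the identity on $H^{1/2}(\mathbb R^3)$. So, by truncation, dilation and dilution, we may assume that $\omega'$ is supported in $B_1^c$ and has mass at most $(\lambda_c-\Lambda)/2$.

Fix a small $\varepsilon<b/2$, and take $R_1$ from Lemma 7 with $R_0=2$. Choose $n$ with $\mathcal E_0(\omega_n)\le\varepsilon/R_1$, and cut this state into $\omega_{\rm in}$ and $\omega_{\rm out}$. Both pieces have mass at most $(\Lambda+\lambda_c)/2$. Hence $\mathcal E_0(\omega_{\rm out})\ge0$, and so $\mathcal E_0(\omega_{\rm in})\le2\varepsilon/R$.

The inner piece has mass at least $\mu/2$ in $B_1$, so $D(\rho_{\rm in})\ge\mu^2/8$. For small $\varepsilon$ it follows that
$$\mathcal G_0(\omega_{\rm in})\le\tfrac\kappa2D(\rho_{\rm in})+2\varepsilon\le\tfrac23\kappa D(\rho_{\rm in}).$$
With (14), this gives $N(\omega_{\rm in})\ge Z$.

Now stretch $\omega'$ by the factor $R$, rotate it, and add it to $\omega_{\rm in}$. The resulting state has mass at most $\lambda_c$. By Newton's theorem, its energy $\mathcal E_0$, averaged over rotations, is at most $(2\varepsilon-b)/R<0$. This is a contradiction. ∎

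Since $\mathcal E_0\le\mathcal E_1+N$, near-minimizers of mass $\lambda\le\Lambda$ have size at most $C\lambda$. Diluting them gives
$$0\le I(\lambda')-I(\lambda)\le C(\lambda-\lambda')\qquad(0\le\lambda'\le\lambda\le\Lambda). \tag{15}$$

### No vanishing

Let $\beta=\inf Q_1(\phi)/\|\phi\|_2^2$ over nonzero antisymmetric $\phi\in H^{1/2}$. Stretching a smooth $\phi$ shows that $\beta<1$. Hence $\mathcal G_1\ge\beta N$.

**Lemma 9.** For every $\lambda>0$ we have $I(\lambda)<(\beta-1)\lambda$.

*Proof.* Let $\ell$ be a large integer. Choose a quadratic partition of unity on $\mathbb R^6$, symmetric under $x\leftrightarrow y$, whose squared gradients sum to $O(\ell^{-2})$. We take one member supported in $\{|x-y|\ge\ell\}$. Each of the others confines both $x$ and $y$ to a ball of radius $C\ell$.

Apply (4) to a near-minimizer for $\beta$. Since $\int|x|^2j_1<\infty$, some localized piece has Rayleigh quotient at most $\beta+C\ell^{-2}$. It is not the piece in $\{|x-y|\ge\ell\}$, whose quotient is at least $1-C/\ell$. We obtain a normalized $\phi$, confined to a ball of radius $C\ell$, with $Q_1(\phi)\le\beta+C\ell^{-2}$.

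Choose $\varepsilon$ so that $\Pi(\sqrt\varepsilon\phi)$ has mass $\lambda\ell^{-2}$. By (9), its energy is at most $(\beta-1)\lambda\ell^{-2}+C\ell^{-4}$. Place $\ell^2$ disjoint translates in a ball of radius $C\ell^{5/3}$. Including their mutual attraction,
$$I(\lambda)\le(\beta-1)\lambda+C\ell^{-2}-c\ell^{-5/3}.$$
For large $\ell$ this proves the lemma. ∎

Since $\kappa U\ge(\beta-1)N-\mathcal E_1$, the term $U$ is bounded away from zero on near-minimizers. By Lemma 4(i), for each $0<\lambda<\lambda_c$ there is $\mu>0$ such that, after translation, near-minimizers have mass at least $\mu$ in $B_1$.

### Strict binding

Let $\lambda=\lambda'+\lambda''<\lambda_c$ with $\lambda',\lambda''>0$. Fix a small $\varepsilon$ and take $R_1$ from Lemma 7 with $R_0=2$. Choose states of masses $\lambda'$ and $\lambda''$ whose energies are within $\varepsilon/R_1$ of the infima. We may assume that each has mass at least $\mu$ in $B_1$, with $\mu$ independent of $\varepsilon$. Cut both at the same radius $R$.

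Place the two inner pieces in adjacent balls of radius $R$. Their mutual attraction is at least $\kappa(\mu/2)^2/(4R)$. Add the two outer pieces using subadditivity, and correct the total mass using (15). We get
$$I(\lambda)\le I(\lambda')+I(\lambda'')+\frac{C\varepsilon}R-\frac{\kappa\mu^2}{16R}.$$
For small $\varepsilon$, this is the strict binding inequality.

### Compactness

By Corollary 6 it suffices to treat sequences $\omega_n\in\mathcal K$ with $N(\omega_n)\to\lambda$ and $\mathcal E_1(\omega_n)\to I(\lambda)$. These have bounded size. After translations and extraction, $\rho_{\gamma_n}$ converges weakly in $L^{4/3}$ to a function of mass $\lambda'\in(0,\lambda]$.

Apply Lemma 7 to $\omega_n$. Let $n\to\infty$, and then let $R_0\to\infty$ and $\varepsilon\to0$. The inner masses tend to $\lambda'$, so (15) gives
$$I(\lambda)\ge I(\lambda')+I(\lambda-\lambda').$$
Strict binding forces $\lambda'=\lambda$, so the densities are tight. By Lemma 4(ii), a subsequence converges to a minimizer $\omega$.

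It follows that $\mathcal G_1(\omega_n)\to\mathcal G_1(\omega)$, so both terms of $\mathcal G_1$ converge. Weak convergence together with convergence of norms now gives $\alpha_n\to\alpha$ in $\mathcal Q$ and $A^{1/2}\sigma_n^{1/2}\to A^{1/2}\sigma^{1/2}$ in $\mathfrak S_2$. Hence $d(\omega_n,\omega)\to0$. This proves (b).

### The critical mass

Choose $\omega_n\in\mathcal K$ with $N(\omega_n)\downarrow\lambda_c$, $\mathcal E_0(\omega_n)<0$ and $\mathcal G_0(\omega_n)=1$. As before, we may assume that each has mass at least $\mu$ in $B_1$, and that the densities have a weak limit of mass $\lambda'$.

Suppose $\lambda'<\lambda_c$. For small $\varepsilon$ and large $n$, both pieces given by Lemma 7 have mass below a fixed $\Lambda<\lambda_c$. Proposition 8 then gives $c\,\mathcal G_0(\omega_{\rm in})\le\varepsilon$. This contradicts (6), because $D(\rho_{\rm in})\ge\mu^2/8$.

So the densities are tight. Lemma 4(ii) yields $\omega\in\overline{\mathcal K}$ of mass $\lambda_c$ with $\mathcal E_0(\omega)\le0$. Thus $\mathcal E_0(\omega)=0$, and $\omega$ is a massless minimizer.

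Every state in $\overline{\mathcal K}$ of mass $\lambda_c$ satisfies
$$\mathcal E_1+\lambda_c=\mathcal E_0+\operatorname{Tr}(A-|p|)\gamma>0.$$
Along shrinking dilations of $\omega$, the right side tends to zero. This proves (c). ∎

## 6. Proof of Theorem 2

Let $\tau\otimes1$ be the average of $\gamma$ over the spin group $U(q)$. Averaging preserves the density and the kinetic energy. Since $X$ is strictly convex,
$$X(\gamma)\ge qX(\tau),\quad\text{with equality only if }\gamma=\tau\otimes1. \tag{16}$$
Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, and let $X_b$ denote the operator with kernel $b(x,y)/|x-y|$.

### Part (a)

If a minimizer has $\alpha=0$, then $\gamma=\tau\otimes1$ by (16). Suppose that $\tau\phi=\nu\phi$ with $0<\nu<1$ and $\|\phi\|=1$. Put
$$\alpha'(x,y)=\sqrt{\nu(1-\nu)}\,\phi(x)\phi(y)\,(J\oplus0).$$
Then $(\gamma,\alpha')$ satisfies (1) and has strictly lower energy. Hence $\tau$ is a projection.

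### Part (b)

Take $m=1$. By (a), the only mass below $4$ left to consider is $\lambda=2$. An unpaired minimizer would be $|\phi\rangle\langle\phi|\otimes1$. Its energy is
$$Q_1(\phi(x)\phi(y)J)-2\ge2(\beta-1),$$
contradicting Lemma 9.

It remains to show that $\lambda_c<4$ for $\kappa\ge1.11$. Let $P$ project onto the four lowest eigenfunctions of $-\Delta+x^2$. Both its position density and its momentum density equal $\pi^{-3/2}(1+2x^2)e^{-x^2}$. Hence
$$\operatorname{Tr}|p|P=\frac{10}{\sqrt\pi},\qquad D(\rho_P)=\frac2\pi\int_0^\infty\Big(4-\frac{s^2}2\Big)^2e^{-s^2/2}\,ds=\frac{51}4\sqrt{\frac2\pi}.$$
The state $(\frac12P\otimes1,\frac12P\otimes J)$ has mass $4$, and its exchange and pairing terms cancel. Its massless energy is $\pi^{-1/2}(10-51\sqrt2\,\kappa/8)$. This is negative for $\kappa>40\sqrt2/51=1.109\ldots$

### Part (c)

Fix $k$. Suppose there is a sequence $q\to\infty$, with parameters $m,\kappa$ and minimizers of mass $kq$ having $\alpha\ne0$. We suppress the index and pass to subsequences freely. All constants below are uniform along the sequence.

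**Step 1: normalization.** Put $g=\kappa q$ and $T=K_m-m$. For $0\le\tau'\le1$ on $L^2(\mathbb R^3)$ we have $\mathcal E_m(\tau'\otimes1,0)=qgF(\tau')$, where
$$F(\tau')=g^{-1}\operatorname{Tr}T\tau'-\tfrac12D(\rho_{\tau'})+\tfrac1{2q}X(\tau').$$
Test with dilations of a fixed smooth projection of rank $k$. Using $T\le|p|$ and $I(kq)>-\infty$ gives $g\le C$. Using $T\le p^2/(2m)$ gives $I(kq)\le-cqmg^2$. In particular $\kappa\to0$, so the minimizers lie in $\mathcal K$.

Rescale, thereby changing $m$, so that $\operatorname{Tr}|p|\tau=1$. Let $V=\rho_\tau*|x|^{-1}$. Kato's inequality and (3) give $0\le X_\tau\le V\le\pi/2$. By Kato's inequality and convexity,
$$X(\alpha)\le\tfrac\pi2\operatorname{Tr}|p|(\gamma-\gamma^2)\le\tfrac\pi2q\operatorname{Tr}|p|(\tau-\tau^2). \tag{17}$$
Combining this with (16),
$$F(\tau)-\frac\pi{4q}\operatorname{Tr}|p|(\tau-\tau^2)\le\frac{I(kq)}{qg}\le-cmg. \tag{18}$$
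Hence
$$g^{-1}\operatorname{Tr}T\tau+cmg\le\tfrac12D(\rho_\tau)+\frac{\pi}{4q}\le C.$$
Jensen's inequality gives $\operatorname{Tr}T\tau\ge\sqrt{1+k^2m^2}-km\ge c/(1+m)$. We conclude that
$$c\le g(1+m)\le C,\qquad D(\rho_\tau)\ge c,\qquad T/g\ge c|p|-C.$$

Let $H=T/g-V+X_\tau/q$. Its essential spectrum lies in $[0,\infty)$. Denote its min–max values by $e_1\le e_2\le\cdots$. By (18),
$$\operatorname{Tr}H\tau\le-\tfrac12D(\rho_\tau)+O(1/q),$$
so $e_1\le-c$.

For any projection $P$ of rank $k$ with range in $H^{1/2}$, we have $I(kq)\le qgF(P)$. Insert this into (18), expand $F$ around $\tau$, and apply Kato's inequality to $X(P-\tau)$. The result is
$$\operatorname{Tr}H(\tau-P)+\tfrac12D(\rho_P-\rho_\tau)\le\frac\pi{4q}\operatorname{Tr}|p|B_P, \tag{19}$$
where
$$B_P=(P-\tau)^2+\tau-\tau^2=P(1-\tau)P+(1-P)\tau(1-P).$$

We also need the following observation. Normalized eigenfunctions $u$ of $H$ with eigenvalues at most $-c$ are bounded in $H^{1/2}$ and satisfy $D(\rho_\tau,|u|^2)\ge c$. By Cauchy–Schwarz, $D(|u|^2)\ge c'$. By Lemma 4(i), such eigenfunctions have a nonzero weak limit after translation.

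**Step 2: $e_{k+1}\le-c$.** After translations chosen below, let $\rho_\tau\rightharpoonup\rho_\infty$ in $L^{4/3}$. Put $Z=\int\rho_\infty$ and $V_\infty=\rho_\infty*|x|^{-1}$. Then $V\to V_\infty$ weakly-$*$ in $L^\infty$. Also $LV_\infty(L\,\cdot)\to Z/|x|$ in distributions as $L\to\infty$.

Suppose first that $m\ge c$. Then $T/g\le Cp^2$. By Lemma 4(i), we can translate so that $Z>0$. The form $Cp^2-V_\infty$ is negative definite on any given $(k+1)$-dimensional subspace of $C_c^\infty$, once that subspace is sufficiently stretched.

Suppose instead that $m\to0$. Then $g\to g_\infty>0$. Translate so that a lowest eigenfunction has a weak limit $u\ne0$. It solves
$$(|p|/g_\infty-V_\infty)u=eu,\qquad e<0.$$
Since $V_\infty\le\frac\pi2Z|p|$, we get $g_\infty Z>2/\pi$. So the form $|p|/g_\infty-Z/|x|$ is negative on some function in $C_c^\infty$. This form is bounded and dilation invariant on $\dot H^{1/2}$, where normalized dilates tend weakly to zero. It is therefore negative definite on the span of $k+1$ widely separated dilates. After stretching this span, the same holds for $|p|/g_\infty-V_\infty$.

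In both cases the min–max principle gives $e_{k+1}\le-c$.

**Step 3: $e_{k+1}-e_k\ge c$.** Suppose the gap tends to zero. Let $u_1,\dots,u_{k+1}$ be orthonormal eigenfunctions. For a unit vector $z\in\mathbb C^2$, let $P_z$ project onto the span of $u_1,\dots,u_{k-1}$ and $z_1u_k+z_2u_{k+1}$.

We have $\operatorname{Tr}H\tau\ge e_1+\dots+e_k$ and $B_{P_z}\le2(P_z+\tau)$. So (19) gives $D(\rho_{P_z}-\rho_\tau)\to0$ for every $z$. Consequently
$$D\big(|z_1u_k+z_2u_{k+1}|^2-|u_k|^2\big)\to0.$$
Translate so that $u_k\to u\ne0$ and $u_{k+1}\to v$ in $L^2_{\rm loc}$. Then $|z_1u+z_2v|=|u|$ almost everywhere. The choices $z=(0,1)$, $(1,1)/\sqrt2$ and $(1,i)/\sqrt2$ give $|v|=|u|$ and $\bar uv=0$. Hence $u=0$, a contradiction.

**Step 4: conclusion.** Let $P$ project onto $u_1,\dots,u_k$, and put $e=(e_k+e_{k+1})/2$. We have both $|H-e|\ge c$ and $|H-e|\ge c|p|-C$. Hence $|H-e|\ge c'(1+|p|)$. Since $\operatorname{Tr}\tau=\operatorname{Tr}P$,
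$$\operatorname{Tr}H(\tau-P)=\operatorname{Tr}|H-e|B_P\ge c'\operatorname{Tr}(1+|p|)B_P.$$
For large $q$, (19) forces $B_P=0$. Then $\tau=\tau^2$, and (17) gives $\alpha=0$. This contradiction proves (c). ∎

## 7. Proof of Theorem 1(d)

Let $q=2$ and $\kappa=4/\pi$, and suppose that a minimizer lies in $\mathcal K$.

We use the following theorem of [BFJ], also stated in [LP, Section 2.2]. Let $\tau$ be the real part of the spin average of $\gamma$, and let $a=\sqrt{\tau-\tau^2}$. Then replacing $(\gamma,\alpha)$ by $(\tau\otimes1,a\otimes J)$ does not increase the Newtonian interaction energy.

This replacement preserves the density and the kinetic energy. So we may assume that the minimizer has this form. By Theorem 2(b), $a\ne0$.

**The equation for $a$.** Conjugate $\begin{pmatrix}\tau&a\\a&1-\tau\end{pmatrix}$ by $\exp\begin{pmatrix}0&b\\-b&0\end{pmatrix}$, where $b$ is real symmetric of finite rank with range in $C_c^\infty$. This produces admissible states, with first variations
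$$\dot\tau=ba+ab,\qquad\dot a=b-b\tau-\tau b.$$
Since $a\ne0$, the mass has a nonzero first variation, and the Lagrange multiplier rule applies. It gives
$$Ha+aH-\kappa X_a+\kappa(\tau X_a+X_a\tau)=0,\qquad H=|p|+W+\kappa X_\tau.$$
Here $W=A-|p|-\kappa\rho_\gamma*|x|^{-1}-\text{const}$ is bounded.

Fix a real $\chi\in C_c^\infty$ and put $a_\chi=\chi a\chi$. Then
$$|p|a_\chi+a_\chi|p|-\kappa X_{a_\chi}=S+S^*, \tag{20}$$
$$S=\big([|p|,\chi]-\chi W-\kappa\chi X_\tau\big)\,a\chi-(\kappa\chi X_a)\,\tau\chi.$$

Let $E_\Lambda$ be the projection onto $\Lambda\le|p|\le3\Lambda$, with $\Lambda\to\infty$. Each of the two bracketed factors $B$ in $S$ satisfies $\|E_\Lambda B\|_2=O(\Lambda^{3/2})$. For $[|p|,\chi]$ and $\chi$ this follows from their Fourier kernels. For the other terms it follows because $A^{-1/2}X_\tau$ and $A^{-1/2}X_a$ are Hilbert–Schmidt, by Kato's inequality.

Finite kinetic energy gives $\|a\chi E_\Lambda\|_2+\|\tau\chi E_\Lambda\|_2=o(\Lambda^{-1/2})$. Hence
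$$\|E_\Lambda SE_\Lambda\|_1=o(\Lambda). \tag{21}$$

**Reduction to one dimension.** Let $n(\xi)$ be the diagonal of the Fourier kernel of $a_\chi$. It is nonnegative because $a\ge0$. Up to a constant, it is the Fourier transform of $r\mapsto\int a_\chi(y+r,y)\,dy$, which belongs to $H^{1/2}$. Thus $\int|\xi|n^2<\infty$.

Taking the trace of (20) against smooth Fourier multipliers supported in the shell, and using (21), we find
$$\int_{\Lambda\le|\xi|\le3\Lambda}\Big|\,2|\xi|n-\frac\kappa{2\pi^2}|\xi|^{-2}*n\,\Big|\,d\xi=o(\Lambda).$$

Let $f(t)$ be $e^{2t}$ times the average of $n$ over the sphere $|\xi|=e^t$. Then $0\le f\in L^2(\mathbb R)$. Averaging over angles turns the last estimate into
$$\int_t^{t+1}|w*f-f|=o(e^{-t})\quad(t\to\infty),\qquad w(t)=\frac\kappa{2\pi}\log\coth\frac{|t|}2.$$
Because $\kappa=4/\pi$, we have exactly $\int w=1$. Also $w(t)\ge ce^{-|t|}$.

Put
$$w_2(t)=\int_{|t|}^\infty(s-|t|)w(s)\,ds.$$
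Then $w_2\in L^1$, $w_2(t)\ge ce^{-|t|}$, and $w_2''$ equals $w$ minus the Dirac mass at $0$. So $G=w_2*f$ lies in $L^2$ and satisfies $G''=w*f-f$.

Integrating twice from $+\infty$ shows that $G$ is an affine function plus $o(e^{-t})$. The affine part vanishes because $G\in L^2$. On the other hand, $f\ge0$ gives $G(t)\ge c'e^{-t}$ for $t\ge0$, unless $f=0$. Therefore $f=0$, and so $n=0$.

Since $a_\chi\ge0$, it follows that $a_\chi=0$. As $\chi$ was arbitrary, $a=0$, a contradiction. ∎
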